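\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath}
\newcommand{\fp}{\mathop{\rm f.p.}\!\int}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{A sharp lower bound on the oscillation frequency of trapped dark solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Busch-Anglin law $\ddot q=-V'(q)/2$ describes a dark soliton in a
potential which varies slowly on the soliton scale. We prove that, for
small oscillations, it is the limiting case of an exact inequality which
needs no separation of scales. In every trap that is a convex function of
$x^2$, and at every strength of the repulsion, the soliton frequency obeys
$\omega_s^2>V''(0)/2$. For a harmonic trap of frequency $\Omega$ we obtain
$1/(5\mu+2)<\omega_s^2/\Omega^2-1/2<4/\mu$, where $\mu>3/2$ is the chemical
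potential in units of $\hbar\Omega$. Thus $\Omega/\sqrt2$ is the greatest
lower bound on the frequency, and is never attained.
\end{abstract}

\maketitle

A dark soliton is a hole in a Bose-Einstein condensate, and it behaves as
a particle because it is much smaller than the cloud around it. One may ask
how much of this behaviour remains when the two sizes are comparable. For a
slowly varying potential, Busch and Anglin \cite{BA} found by boundary layer
theory that a soliton in a static cloud obeys $\ddot q=-V'(q)/2$. It
therefore oscillates about the bottom of a trap with squared frequency
$V''(0)/2$, as Bogoliubov theory also gives in the same limit \cite{Mur}.
The law has since been rederived from energy conservation \cite{KP} and
variationally \cite{CPK}, corrected for sound emission \cite{PFK}, and put in
Hamiltonian form for flowing backgrounds \cite{IK}. All these treatments are
asymptotic, and the rigorous results known to us also rely on a small
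parameter \cite{rigorous}. Between the weakly interacting and Thomas-Fermi
limits, the frequency \cite{Theo} and the stability \cite{Zez} of the soliton
have been studied numerically. In this Letter we show that the Busch-Anglin
frequency is a strict lower bound at every density, for a class of traps
which need not be harmonic or slowly varying. For the harmonic trap we also
bound the excess over it from both sides.

We write the one-dimensional Gross-Pitaevskii equation as
\begin{equation}\label{GPE}
 i\partial_t\psi=-\tfrac12\psi''+(|\psi|^2+V(x)-\mu)\psi\;,
\end{equation}
with the coupling constant absorbed in the normalization of $\psi$. The
potential is smooth and even, with $V(0)=0$ and polynomially bounded
derivatives. Except where stated otherwise we assume that
\begin{equation}\label{hyp}
 V'(x)/x\quad\hbox{is positive and non-decreasing for } x>0\;.
\end{equation}
This makes $V$ a convex function of $x^2$, and implies
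$V''\ge V'/x\ge V''(0)$. It admits harmonic traps, all higher even powers,
and their positive combinations. Whenever $\mu$ exceeds the first odd level
of the linear problem, minimizing the free energy among odd functions gives
a black soliton: a real, odd, stationary solution $u$ which is positive for
$x>0$. It obeys
\begin{equation}
 u''=2Wu\;,\qquad W\equiv V+u^2-\mu\;.
\end{equation}
Since $W\to\infty$, $u$ and its derivatives decay faster than any
exponential, and $u'/u\le-1$ for large $x$. Small oscillations about $u$ are
governed by the Bogoliubov equations
\begin{equation}\label{BdG}
 L_+a=\omega b\;,\qquad L_-b=\omega a\;,\qquad
 L_-\equiv-\tfrac12\partial_x^2+W\;,\qquad L_+\equiv L_-+2u^2\;.
\end{equation}

From here on, spatial integrals without limits run over $x>0$. Define
\begin{equation}\label{defs}
 \theta(x)\equiv2\int_x^\infty\! u\;,\qquad
 \Phi(x)\equiv\int_0^x\!\sinh\theta\;,\qquad
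 \Lambda\equiv\frac{\int V'u^2}{\int xu^2}\;,
\end{equation}
and let $\langle\cdot\rangle$ be the average with the positive weight
$\Phi(\infty)^2-\Phi(x)^2$. We will prove the following for every $\mu$ at
which $u$ exists. {\it Apart from the zero mode of the global phase, all
frequencies in (\ref{BdG}) are real and non-zero. Exactly one mode, the
oscillation of the soliton, has negative energy. Its frequency $\omega_s$ and
the frequencies $\omega_j$ of the remaining modes satisfy}
\begin{equation}\label{main}
 \tfrac12V''(0)\le\tfrac12\langle V''\rangle<\omega_s^2<\Lambda\le\omega_j^2\;.
\end{equation}
{\it For $V=x^2/2$, where $\Lambda=1$, and for every $\mu>3/2$,}
\begin{equation}\label{harm}
 \frac12+\frac1{5\mu+2}<\omega_s^2<\frac12+\frac4\mu\;.
\end{equation}
The upper bound in (\ref{harm}) shows that the factor $1/2$ in (\ref{main})
cannot be increased. We first derive a variational principle for
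$\omega_s$, and then insert a trial function for which the least favourable
trap turns out to be a box. The harmonic trap is treated last.

We begin with some properties of $u$. Let $\sigma\equiv u'(0)$, and
\begin{equation}\label{Pi}
 G\equiv u'^2-uu''\;,\qquad
 \Pi\equiv u^4+G=2\int_x^\infty\! V'u^2\;,\qquad P\equiv\Pi+\tfrac12G\;.
\end{equation}
The integral for $\Pi$ follows by differentiation, and $\Pi(0)=\sigma^2$.
One also finds $(G'/u^2)'=4G-2V''-8u'^2$, so that $G$ can have no negative
minimum. Since $G(0)>0$ and $G(\infty)=0$, we have $G\ge0$, and hence
$P\ge\Pi>0$. Because $G=-u^2(\ln u)''$, the function $u$ rises to a single
maximum on $x>0$. We call its position $x_*$, and the peak density
$n\equiv u(x_*)^2$. On $[0,x_*]$ the function $W$ increases to
$W(x_*)\le0$, so $u$ is concave there.

Modes may be taken even or odd, and we consider the even ones first. The
zero mode $u$ of $L_-$ has one node. On even functions $L_-$ is therefore
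invertible, with exactly one negative eigenvalue, and (\ref{BdG}) becomes
$L_+a=\omega^2L_-^{-1}a$. We introduce the quadratic forms
\begin{equation}
 {\cal U}[a]\equiv2\int aL_+a\;,\qquad{\cal T}[a]\equiv2\int aL_-^{-1}a\;,
 \qquad Q_\lambda\equiv{\cal U}-\lambda{\cal T}\;,
\end{equation}
on even functions with $\int(a'^2+Va^2)<\infty$. Smooth functions of compact
support are dense in this space, so lower bounds on $Q_\lambda$ need only be
proved for them. It is useful to describe a perturbation by the number of
particles it moves past each point, and by the corresponding displacement and
compression of the fluid:
\begin{equation}
 m\equiv2\int_x^\infty\! ua\;,\qquad\xi\equiv m/u^2\;,\qquad\eta\equiv-\xi'\;.
\end{equation}
If $m(0)\ne0$ then $\xi$ has a double pole at the node. We write $\fp$ for
the finite part of an integral, meaning the constant term of
$\int_\delta^\infty$ as $\delta\to0$. Our integrands will be even in $x$.
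Boundary terms at the node are then odd and have no constant term, so we may
integrate by parts freely.

For $b=L_-^{-1}a$ one has $u^2(b/u)'=m$, and so
\begin{equation}\label{T}
 {\cal T}=-\int m'\,\frac bu=\fp\frac{m^2}{u^2}\;.
\end{equation}
(The boundary term at infinity vanishes because $m/u$ is bounded there.) A
finite part can be negative, and this is how the negative mass of the soliton
enters. To transform ${\cal U}$, use $a=-u'\xi-\frac12u\xi'$, $L_+u'=-V'u$
and $L_+u=2u^3$ to obtain
$L_+a/u=V'\xi+(2W-u^2)\xi'+(u'/u)\xi''+\frac14\xi'''$.
One more derivative gives the local identity
\begin{equation}\label{local}
 u^2\Bigl(\frac{L_+a}u\Bigr)'=({\cal L}\eta)'+V''m\;,\qquad
 {\cal L}\eta\equiv-\tfrac14(u^2\eta')'+P\eta\;.
\end{equation}
Multiplying by $\xi$ and integrating, we find
\begin{equation}\label{Q}
 Q_\lambda={\cal B}[\eta]+\fp(V''-\lambda)u^2\xi^2\;,\qquad
 {\cal B}[\eta]\equiv\fp\bigl(\tfrac14u^2\eta'^2+P\eta^2\bigr)\;.
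\end{equation}

We now show that $Q_\Lambda$ is a sum of squares. Let $m_1,\xi_1,\eta_1$
belong to the particular perturbation $a=xu$. Since $L_+(xu)=2xu^3-u'$, the
left side of (\ref{local}) is then $\Pi+(xu^4)'$. Integrating, with the
constant fixed by parity, gives
\begin{equation}\label{super}
 {\cal L}\eta_1=xu^4+p\;,\qquad p\equiv x\Pi-V'm_1\;,\qquad p'=\Pi-V''m_1\;.
\end{equation}
By (\ref{Pi}), $\Pi(x)/m_1(x)$ is the average of $V'(y)/y$ over $y>x$ with
weight $yu(y)^2$. By (\ref{hyp}) this average is at least $V'(x)/x$, and at
least its own value $\Lambda$ at $x=0$. Hence $p\ge0$ and
$\Pi\ge\Lambda m_1$.

Furthermore $\eta_1>0$ for all $x>0$. This is clear near the node. Beyond a
first zero of $\eta_1$, Eqn.~(\ref{super}) would force $u^2\eta_1'$ to be
negative and decreasing, so that $\xi_1$ would grow at least quadratically.
But $u'/u\le-1$ implies $\xi_1\le x+\frac12$ for large $x$.

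We can therefore apply Picone's identity,
\begin{equation}\label{Picone}
 \alpha h'^2+\beta h^2=\alpha f^2\Bigl[\Bigl(\frac hf\Bigr)'\Bigr]^2
 +\frac{\beta f-(\alpha f')'}f\,h^2+\Bigl(\frac{\alpha f'h^2}f\Bigr)'\;,
\end{equation}
first with $(h,f,\alpha,\beta)=(\eta,\eta_1,u^2/4,P)$, and then with
$(\xi,\xi_1,p/\eta_1,(V''-\Lambda)u^2)$. The result is
\begin{equation}\label{squares}
 Q_\Lambda=\int\Bigl\{\frac{u^2\eta_1^2}4\Bigl[\Bigl(\frac\eta{\eta_1}\Bigr)'\Bigr]^2
 +\frac{xu^4}{\eta_1}\,\eta^2
 +\frac{p\,\xi_1^2}{\eta_1}\Bigl[\Bigl(\frac\xi{\xi_1}\Bigr)'\Bigr]^2
 +\frac{\Pi-\Lambda m_1}{\xi_1}\,\xi^2\Bigr\}\;.
\end{equation}
It is essential that this is an ordinary integral. Being derivatives of even
functions with double poles, $\eta$ and $\eta_1$ have the form
${\rm const}\cdot x^{-3}+O(x)$, so that $(\eta/\eta_1)'=O(x^3)$. Also
$(\xi/\xi_1)'$ and $p$ are $O(x)$, while $\Pi-\Lambda m_1=O(x^2)$. All four
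terms are thus bounded at the node, as well as non-negative. By density and
Fatou's lemma, $Q_\Lambda\ge\int xu^4\eta^2/\eta_1$ on the whole space.

It follows that $Q_\Lambda$ can vanish only for constant $\xi$, that is for
$a\propto u'$, and there ${\cal T}>0$. Since the operator of $Q_\Lambda$ has
discrete spectrum and ${\cal T}$ is bounded, $Q_{\lambda_0}$ is positive
definite for $\lambda_0$ slightly below $\Lambda$. In the inner product
$Q_{\lambda_0}$, the form ${\cal T}$ is compact and non-degenerate, with one
negative direction. The spectral theorem then provides an orthonormal basis
of even modes $e_j$, with real $\omega_j^2=\lambda_0+1/{\cal T}[e_j]$, and
\begin{equation}
 Q_\lambda\Bigl[\sum_jc_je_j\Bigr]
 =\sum_j(\omega_j^2-\lambda)\,{\cal T}[e_j]\,c_j^2\;.
\end{equation}
Exactly one mode has ${\cal T}<0$, and for it $\omega_s^2<\lambda_0<\Lambda$.
The others have $\omega_j^2\ge\Lambda$, because $Q_\Lambda\ge0$. We conclude
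that
\begin{equation}\label{principle}
 \hbox{for }\lambda\le\Lambda:\qquad
 Q_\lambda\ge0\quad\hbox{if and only if}\quad\lambda\ge\omega_s^2\;.
\end{equation}
Because the soliton mass is negative, trial functions will bound its
frequency from {\it below}.

Odd modes require little more. For an odd mode with $\omega\ne0$,
Eqn.~(\ref{BdG}) gives $u^2(b/u)'=\omega m$ on $x>0$, and $m(0)=0$. Extending
our forms to complex functions, we find that the even function $a(|x|)$ has
${\cal U}=\omega^2{\cal T}$, with ${\cal T}=\int|m|^2/u^2>0$. So $\omega^2$
is real and at least $\Lambda$. Since $L_+>L_-\ge0$ on odd functions, the only
odd mode with $\omega=0$ is the phase mode $b\propto u$.

We come now to the main step, which is the choice and evaluation of a trial
function \cite{trialnote}. We take
\begin{equation}\label{trial}
 a=\sinh\theta\;,\qquad m=\cosh\theta-1\;.
\end{equation}
Using $\theta'=-2u$ one finds $L_+a=Wa+u'\cosh\theta$, and hence the exact
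relation $(L_+a)'=V'a$. Two integrations by parts give
\begin{equation}\label{DM}
 {\cal U}=-2\int V'a\Phi=-\langle V''\rangle D\;,\qquad
 D\equiv\int[\Phi(\infty)^2-\Phi^2]=2\int xa\Phi\;.
\end{equation}
Writing $M\equiv-\fp m^2/u^2$, we have
$Q_\lambda=\lambda M-\langle V''\rangle D$. Taking $\lambda=\Lambda$ shows
that $M>0$, and (\ref{principle}) then gives
$\omega_s^2\ge\langle V''\rangle D/M$. The ratio $M/D$ thus plays the part of
the factor $2$ in the Busch-Anglin law. We will prove that
\begin{equation}\label{mass}
 M<2D\;,
\end{equation}
using no property of the confining potential except that it is even and
increases with $|x|$.

To do so we compare $u$ with a soliton between hard walls \cite{boxnote}.
The quantity $z\equiv\coth(\theta/2)=a/m$ increases with $x$, since
$z'=2u/m$. Differentiation gives
\begin{equation}\label{concave}
 \frac{d}{dz}\,\frac{u^2}m=u'+u^2z\;,\qquad
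 \frac{d^2}{dz^2}\,\frac{u^2}m=Wm+u'a+u^2\equiv S\;,\qquad S'=V'm\;.
\end{equation}
Hence $S=-\int_x^\infty V'm<0$. As a function of $z$, $u^2/m$ is concave,
and lies below its tangent at the node:
\begin{equation}\label{tangent}
 u^2\le\sigma(\cosh\theta-1)\bigl[\coth(\theta/2)-\coth(\theta(0)/2)\bigr]\;.
\end{equation}
Now consider the Jacobi function
\begin{equation}\label{box}
 \bar u=Ak\sn(Ax,k)\;,\qquad0\le x\le2K/A\;,\qquad
 k\equiv\tanh[\theta(0)/4]\;,\qquad A^2\equiv\sigma/k\;.
\end{equation}
Here and below $K$ and $E$ are the complete elliptic integrals of modulus
$k$, and $k'^2\equiv1-k^2$. Bars will denote quantities built from $\bar u$,
with the wall $x=2K/A$ in place of infinity. The function $\bar u$ is a
stationary solution for $V=0$, and our choice of $k$ and $A$ gives it the
same $\theta(0)$ and $\sigma$ as $u$. For it $\bar S$ is constant and vanishes
at the wall, so (\ref{tangent}) becomes an equality. Therefore {\it
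$u\le\bar u$ at equal values of $\theta$}.

Since $dx=-d\theta/2u$, it follows that $x\ge\bar x$ and $\Phi\ge\bar\Phi$ at
equal $\theta$. With $I\equiv\int m$, we obtain
\begin{equation}\label{compare}
 D\ge\bar D\;,\qquad I\ge\bar I\;,\qquad
 \bar M-M=\frac12\int_0^{\theta(0)}\!d\theta\,m^2(u^{-3}-\bar u^{-3})\ge0\;.
\end{equation}
The subtractions in the two finite parts cancel here. Both problems have
$\theta(0)-\theta=\sigma x^2+O(x^4)$, so that $1/x-1/\bar x\to0$ at the node.

It remains to prove (\ref{mass}) for the box. Both $\bar D$ and $\bar M$
scale as $A^{-3}$, while $\bar I$ scales as $A^{-1}$, so we set $A=1$. Then
$\sinh(\bar\theta/2)=k(\dn+\cn)/k'^2$ and
$\cosh(\bar\theta/2)=(\dn+k^2\cn)/k'^2$. With $C\equiv2k/k'^4$ this gives
\begin{equation}\label{boxam}
 \bar m=kC(\dn+\cn)^2\;,\qquad
 \bar a=C\bigl[\dn^2+k^2\cn^2+(1+k^2)\cn\dn\bigr]\;.
\end{equation}
We abbreviate
\begin{equation}
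 B\equiv\int_0^K\!\cn^2\;,\qquad H\equiv\int_0^K\!\sn^2=\frac{K-E}{k^2}\;,\qquad
 J\equiv E+B=2B+k'^2H\;,\qquad Z\equiv2E-k'^2K\;,
\end{equation}
so that $\bar I=2kCJ$ and $\bar\Phi(2K)=2CZ$. Reflection about $x=K$ changes
the sign of $\cn$ only, and the even part of $(\dn+\cn)^4$ under this
reflection is $8-8(1+k^2)\sn^2+(1+6k^2+k^4)\sn^4$. Also
$\fp_0^K\sn^{-2}=k^2H$, because $(\cn\dn/\sn)'=k^2\sn^2-\sn^{-2}$. Together
these give
\begin{equation}\label{Mbar}
 \bar M=C^2\bigl[8(1+k^2)J+6k'^4H\bigr]\;.
\end{equation}
The same reflection, applied to (\ref{boxam}), shows that
$\bar\Phi(x)=2C(1+k^2)\sn x+\int_{2K-x}^{2K}\bar a$. From
$\bar m'=-2k\bar a\sn$ we have $\int\bar a\sn=2C$ and $\int x\bar a\sn=CJ$.
Therefore
\begin{align}
 2\bar D&=8C^2(1+k^2)J+2\iint_{x+y>2K}(x+y)\,\bar a(x)\bar a(y)\;,\nonumber\\
 \iint_{x+y>2K}\bar a(x)\bar a(y)&=\int\bar a\,[\bar\Phi-2C(1+k^2)\sn]
 =2C^2\bigl[Z^2-2(1+k^2)\bigr]\;,
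\end{align}
where $x$ and $y$ lie in $[0,2K]$. Replacing $x+y$ by its minimum $2K$, we
find
\begin{equation}\label{elliptic}
 \frac{2\bar D-\bar M}{8KC^2k'^4}>\frac{Z^2-2(1+k^2)}{k'^4}-\frac{3H}{4K}\;.
\end{equation}

To see that the right side is positive, put $t=k^2$ and
$F(t)=Z^2-2(1+t)$. The Gauss-Kummer series
$Z=\frac\pi2\sum_j\binom{1/2}j^2t^j$ shows that
$Z^2=\frac{\pi^2}4(1+\frac12t+\frac3{32}t^2+\frac1{64}t^3+\dots)$ has positive
coefficients. At $t=1$ we have $Z=2$ and $dZ/dt=B/2=1/2$, so
$F(1)=F'(1)=0$. Hence $F/(1-t)^2=\int_0^1ds\,sF''(s+(1-s)t)$ also has
positive coefficients. By direct expansion the first four are
$\frac14\pi^2-2$, $\frac58\pi^2-6$, $\frac{131}{128}\pi^2-10$ and
$\frac{365}{256}\pi^2-14$, whence
\begin{equation}\label{ser1}
 F/(1-t)^2>0.46+0.16\,t+0.10\,t^2+0.07\,t^3\;.
\end{equation}
On the other hand $\dn x\,\dn(K-x)=k'$ implies $E\ge k'K$, that is,
$H/K\le1/(1+\sqrt{1-t})$. This last function has the series
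$\frac12+\frac18t+\frac1{16}t^2+\dots$, with positive coefficients summing to
one. So
\begin{equation}\label{ser2}
 \frac{3H}{4K}\le\frac38+\frac3{32}t+\frac3{64}t^2+\frac{15}{64}t^3\;.
\end{equation}
The cubic in (\ref{ser1}) minus that in (\ref{ser2}) has positive
coefficients of $1$, $t$ and $t^2$, and equals $0.04$ at $t=1$. It is
therefore at least $0.04\,t^3$ on $[0,1]$. This proves (\ref{mass}), and with
it (\ref{main}). In particular $\omega_s$ is real and non-zero, and its mode
is the only one with negative energy ${\cal U}=\omega^2{\cal T}$.

We turn next to the harmonic trap $V=x^2/2$. Here $u'$ is an exact mode of
frequency one, the dipole mode, with $m=-u^2$. We can improve (\ref{trial})
by letting the cloud recoil. With $N\equiv\int u^2$,
\begin{equation}
 Q_\lambda[\sinh\theta-cu']=\lambda M-D+(1-\lambda)(2cI+c^2N)\;.
\end{equation}
Setting $\lambda=\omega_s^2$ and $c=-I/N$, and using (\ref{mass}), gives
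\begin{equation}\label{recoil}
 \omega_s^2-\tfrac12>(1-\omega_s^2)\,\frac{I^2}{MN}\;.
\end{equation}
Now $J\ge2\int_0^K\cn\dn=2$. Moreover $k'\sn x\le\cn(K-x)$ on $[0,K]$ implies
$k'^2H\le B$, so that $3k'^2H\le J$. The bracket in (\ref{Mbar}) is thus at
most $10(1+k^2)J$. Restoring $A$, we find from (\ref{compare}) that
$I^2/M\ge4Ak^2/[5(1+k^2)]$. Next,
$N^2=2\int dx\,u^2\int_0^xu^2\le2n\int xu^2=n\sigma^2$. Since $u\le\bar u$
implies $n\le A^2k^2$, this gives $N\le A^3k^2$. Finally, the inequality
$S(0)<0$ reads
\begin{equation}\label{slope}
 \sigma<\mu\tanh[\theta(0)/2]\;,\qquad\hbox{or}\qquad A^2(1+k^2)<2\mu\;.
\end{equation}
Hence $I^2/MN>2/(5\mu)$, and (\ref{recoil}) yields the lower bound in
(\ref{harm}).

For the upper bound we must show that $Q_{1-\epsilon}={\cal B}+\epsilon{\cal T}$
is non-negative for some $\epsilon$ close to $1/2$. We isolate a rigid shift
of the soliton core, by defining $m_c=n-u^2$ for $x<x_*$ and $m_c=0$ beyond.
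Let $D_c\equiv\int m_c$ and $M_c\equiv-\fp m_c^2/u^2$. The compression of this
shift is $\eta_c=2nu'/u^3$ for $x<x_*$, where (\ref{local}) with constant $m$
gives ${\cal L}\eta_c=-nx$. At $x_*$, $\eta_c$ is continuous and its slope can
only jump upward. So ${\cal L}\eta_c=-\nu$ for a positive measure $\nu$.

Let also $\hat\eta\equiv n\eta_1/\sigma^2$, which has the same pole as
$\eta_c$. In a harmonic trap $m_1=\Pi$ and $p=0$, so that
${\cal L}\hat\eta=nxu^4/\sigma^2$. The difference
$\hat w\equiv\hat\eta-\eta_c$ therefore obeys ${\cal L}\hat w\ge\nu$. It is
positive for $x\ge x_*$ because $\eta_1$ is, while for $x<x_*$ the concavity
of $u$ gives
\begin{equation}
 \hat w=\frac{2n}{\sigma^2u^3}\Bigl[xu^3-2u'(x)\int_0^x\!dy\,yu^2\Bigr]
 \ge\frac{2nx}{3\sigma^2}\;.
\end{equation}

It suffices to consider smooth, compactly supported $a$ with $m(0)\ne0$, and
we normalize $m(0)=n$. Write $m=m_c+u^2\zeta$ and
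$w\equiv-\zeta'=\eta-\eta_c$; both $\zeta$ and $w$ are regular at the node.
Split $w=w_+-w_-$ into its positive and negative parts. Then
${\cal B}[\eta]={\cal B}[\eta_c]-2\int w\,d\nu+{\cal B}[w_+]+{\cal B}[w_-]$.
Eqn.~(\ref{Picone}) with $f=\hat w$ gives
${\cal B}[w_+]\ge\int(w_+^2/\hat w)\,d\nu\ge\int(2w_+-\hat w)\,d\nu$.
Moreover ${\cal B}[\eta_c]-\int\hat w\,d\nu$ is the bilinear form ${\cal B}$
evaluated on $\eta_c$ and $\hat\eta$, which equals
$\int\eta_c{\cal L}\hat\eta=n^2D_c/\sigma^2$. Thus
\begin{equation}\label{Blow}
 {\cal B}[\eta]\ge n^2D_c/\sigma^2+\int\Pi w_-^2\;.
\end{equation}

To bound ${\cal T}=-M_c+\int(2m_c\zeta+u^2\zeta^2)$, introduce
$\tau\equiv D_c\Pi/\sigma^2-\int_x^\infty m_c$, which vanishes at $0$ and
$\infty$. Its derivative $m_c-2xu^2D_c/\sigma^2$ decreases on $[0,x_*]$ and is
negative beyond, so $0\le\tau\le D_c\Pi/\sigma^2$. Eliminating $m_c$ in favour
of $\tau'$ and completing the square in $\zeta$ gives
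${\cal T}\ge-M_c-2\int\tau w_--4D_c^2X_2/\sigma^4$, where
$X_j\equiv\int x^ju^2$. We combine this with (\ref{Blow}), complete the square
in $w_-$, and use $\int\Pi=2X_2$. For $0\le\epsilon\le1/2$ the result is
\begin{equation}\label{Qlow}
 Q_{1-\epsilon}\ge D_c\Bigl[\frac{n^2}{\sigma^2}
 -\epsilon\Bigl(\frac{M_c}{D_c}+\gamma\Bigr)\Bigr]\;,\qquad
 \gamma\equiv\frac{5D_cX_2}{\sigma^4}\;.
\end{equation}

Only static quantities are left to estimate. {\it From now on the modulus of
$K,E,B,H,J$ will be $k\equiv n/\mu$.} We have $n\le\sigma<\mu$, by
$\Pi(0)\ge\Pi(x_*)\ge n^2$ and (\ref{slope}). As a function of the density
$\rho=u^2$, the squared slope obeys
\begin{equation}\label{first}
 d(u'^2)/d\rho=2(V+\rho-\mu)\;.
\end{equation}
On $[0,x_*]$, therefore, $u'^2-\rho^2$ is convex in $\rho$ and lies below its
chord. With $s=u/\sqrt n$ this gives
$u'^2\le\sigma^2(1-s^2)(1-n^2s^2/\sigma^2)\le\sigma^2(1-s^2)(1-k^2s^2)$, and
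all three expressions are $\sigma^2+O(s^2)$ at the node. Changing variable to
$s$, we obtain
\begin{equation}
 D_c\ge\frac{n^{3/2}}\sigma B\;,\qquad
 M_c\le-\frac{n^{3/2}}\sigma\,\fp_0^K\frac{\cn^4}{\sn^2}=\frac{n^{3/2}}\sigma J\;.
\end{equation}
So (\ref{Qlow}) is non-negative for $\epsilon=k^2/(J/B+\gamma)$, which is
below $1/2$ because $J\ge2B$. By (\ref{principle}), together with $J\ge2$ and
$E\ge1$,
\begin{equation}\label{upper}
 \omega_s^2-\frac12\le\frac12-\frac{k^2B}J+\frac{k^2\gamma}4
 =\frac{k'^2}2+\frac{k'^2(K-E)}{2J}+\frac{k^2\gamma}4
 \le\frac{(1-k)(K+1)}2+\frac{k^2\gamma}4\;.
\end{equation}

Three estimates finish the argument. First, $\mu$ is the lowest odd
eigenvalue of $-\frac12\partial_x^2+V+u^2$, so $\mu\le\frac32+n$, or
$1-k\le3/(2\mu)$.

Second, on the interval $0\le x\le\sqrt{\mu-n}$ we have $2V\le\mu-n$. If
$n_1\le n$ is the largest density on this interval, (\ref{first}) gives
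$u'^2\ge(n_1-\rho)(\mu-\rho)$ there. The interval consists of at most two
pieces on which $u$ is monotonic, and each has length at most
$K(\sqrt k)/\sqrt\mu$. Hence $\sqrt{1-k}\le2K(\sqrt k)/\mu$. Gauss's
arithmetic-geometric mean formula gives
$K\le K(\sqrt k)\le\frac\pi2(1-k)^{-1/4}$, and so $(1-k)K\le\pi^2/(2\mu)$.

Third, on $[0,x_*]$ we have $\mu-V\ge n$, so (\ref{first}) gives
$u'\ge n-u^2$ and hence $D_c\le\sqrt n$. Integrating $x\Pi$ in both of the
forms (\ref{Pi}) gives $X_3=\int x(u^4+2u'^2)$. The stationary equation
multiplied by $xu$ gives $2\mu X_1=X_3+\int x(2u^4+u'^2)\ge\frac32X_3$. Since
$2X_1=\sigma^2$, we find $X_2\le\sqrt{X_1X_3}\le\sigma^2\sqrt{\mu/3}$, and
thus $k^2\gamma\le5/(\sqrt3\mu)$. Inserting the three estimates in
(\ref{upper}),
\begin{equation}
 \omega_s^2-\frac12\le\frac{\pi^2+3+5/\sqrt3}{4\mu}<\frac4\mu\;,
\end{equation}
which completes the proof of (\ref{harm}).

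Part of our result survives even without (\ref{hyp}). Suppose only that the
even trap has $V''\ge\Omega^2>0$. Then $P>0$, (\ref{Q}), (\ref{DM}) and
(\ref{mass}) still hold. If $m(0)=0$ there are no poles in (\ref{Q}), so
$Q_\lambda$ is positive on this hyperplane for all $\lambda<\Omega^2$. A mode
with real frequency $0<\omega\le\Omega/\sqrt2$ would therefore have to be
even, with $m(0)\ne0$. As a null vector of $Q_{\omega^2}$ transverse to the
hyperplane, it would make $Q_{\omega^2}$ non-negative everywhere. But
(\ref{trial}) gives $Q_{\omega^2}<(2\omega^2-\Omega^2)D\le0$. Hence {\it no
such trap supports a small oscillation with real frequency
$0<\omega\le\Omega/\sqrt2$}, at any density. In this wider class we have not
excluded complex frequencies.

Our results concern small oscillations of one soliton in a symmetric trap,
within one-dimensional mean field theory. Motion at finite amplitude is not
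covered, and we do not claim that the coefficients of $1/\mu$ in (\ref{harm})
are optimal. Within this setting, the bounds fix both the sign and the order
of the error in the Busch-Anglin frequency: in a harmonic trap it is always an
underestimate, by a relative amount of order $\hbar\Omega/\mu$. Soliton
frequencies can be measured \cite{expt}, and a small-amplitude value below
the lower bound in (\ref{harm}) could not be attributed to the finite size of
the cloud. It would have to come from effects outside the harmonically trapped
equation (\ref{GPE}).

\end{document}
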